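\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\vx}{\mathbf{x}}

\title{A short privacy proof for the bounded-noise mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dagan and Kur showed that independent bounded noise can answer $k$ adaptive $\Delta$-sensitive queries with $(\epsilon,\delta)$ differential privacy and with error $O(\Delta\sqrt{k\log(1/\delta)}/\epsilon)$ with probability $1$. We give a short, self-contained proof of this theorem, for the same noise and the same range of parameters. The proof moves the true answers continuously from one dataset to its neighbor and differentiates along the way. What remains is a single moment estimate for the derivative of the log-density. With a different noise, the same argument reaches $\delta\ge e^{-k/\log^2k}$, matching the lower bound of Dagan and Kur.
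\end{abstract}

\section{Introduction}

A differentially private algorithm reports on a dataset in such a way that replacing one record has little effect on the distribution of the report \cite{DMNS06,DKMMN06}. A basic task for such algorithms is \emph{answering multiple queries}. An analyst asks real-valued queries $q_1,\dots,q_k$ about a dataset $\vx$, and may choose each one after seeing the earlier answers. One record can change the value of a query by at most $\Delta$. The answers $a_1,\dots,a_k$ should be $(\epsilon,\delta)$ differentially private, and the error $\max_i|a_i-q_i(\vx)|$ should be small.

The natural scale for this error is
\[
R_0:=\Delta\sqrt{k\log(1/\delta)}/\epsilon .
\]
Independent Gaussian noise gives error $O(R_0\sqrt{\log k})$ with high probability. Steinke and Ullman \cite{SU16} lowered this to $O(R_0\sqrt{\log\log k})$ and proved that $\Omega(R_0)$ is necessary in a wide range of parameters. Ganesh and Zhao \cite{GZ21} obtained $O(R_0\sqrt{\log\log\log k})$. Whether $O(R_0)$ is possible was posed as an open problem \cite{SU20}, and two papers answered it. Ghazi, Kumar and Manurangsi \cite{GKM21} achieved expected error $O(R_0)$ for non-adaptive queries and all $\delta\le 1/2$, by correcting the answers in several rounds. Dagan and Kur \cite{DK22} achieved error $O(R_0)$ with probability $1$, for adaptive queries and all but very small $\delta$, by adding i.i.d.\ bounded noise.

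The mechanism of Dagan and Kur takes one line to describe, but its analysis, the only one we know of, is long. It expands the privacy loss to second order and develops a concentration inequality for heavy-tailed martingales. That inequality is applied once to the linear term and once to the remainder. The remainder also requires a comparison with a differential equation, and a union bound that keeps the noise away from the ends of its support. This suggests the following question.

\begin{question}
Can the privacy of bounded noise be deduced from a first-order calculation alone?
\end{question}

\subsection{Main Results}

We show that it can, and obtain a short proof of the main theorem of \cite{DK22}. Logarithms are natural unless a base is given. In the next two theorems, $O(\cdot)$ hides absolute constants.

\begin{theorem}[{\cite[Theorem 1.1]{DK22}}]\label{thm:main}
Let $k\ge2$, $\epsilon\in(0,1]$, $\Delta>0$ and
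\[
\exp\left(-\frac{k}{(\log k)^2(\log\log k)^4}\right)\le\delta\le\frac12 .
\]
There is an $(\epsilon,\delta)$ differentially private mechanism that answers $k$ adaptive $\Delta$-sensitive queries by adding i.i.d.\ bounded noise, and that satisfies, with probability $1$,
\[
\max_{i}|a_i-q_i(\vx)|\le O\big(\Delta\sqrt{k\log(1/\delta)}/\epsilon\big).
\]
\end{theorem}

(For $k=1$ the range of $\delta$ is undefined.) The proof has the following features.
\begin{itemize}
\item It consists of two short lemmas (Section~\ref{sec:proof}) and the computation of one derivative (Section~\ref{sec:main}). It quotes no outside result.
\item It has no second derivatives, no heavy-tailed concentration inequality, and no union bound to keep the noise away from the boundary.
\item It applies to the original noise. It also recovers the general theorem of \cite{DK22}, with one hypothesis fewer (Corollary~\ref{cor:general}).
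\end{itemize}

If the shape of the noise may depend on $\delta$, the same two lemmas give a wider range.

\begin{theorem}\label{thm:sharp}
Let $k\ge1$, $\epsilon\in(0,1]$, $\Delta>0$, $\delta\in(0,1/2]$ and $L=\log(e/\delta)$. There is an $(\epsilon,\delta)$ differentially private mechanism that answers $k$ adaptive $\Delta$-sensitive queries by adding i.i.d.\ noise of magnitude at most
\[
O\Big(\frac{\Delta}{\epsilon}\big(\sqrt{kL}+L\log(2L)\big)\Big).
\]
For $k\ge 2$ and $\delta\ge e^{-k/\log^2k}$, this bound is $O(R_0)$.
\end{theorem}

Dagan and Kur show that, for $\epsilon=1$, unimodal i.i.d.\ bounded noise cannot achieve error $O(R_0)$ when $\log(1/\delta)=\omega(k/\log^2k)$ \cite[Theorem 1.2]{DK22}. Our noise is unimodal, so Theorem~\ref{thm:sharp} closes the gap of $(\log\log k)^4$ in $\log(1/\delta)$ between their two results. We make no attempt to optimize constants.

\paragraph{Origin of the ideas.}
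From \cite{DK22} we take the mechanism, the noise used for Theorem~\ref{thm:main}, the idea of bounding the derivative of the log-density by the log-density itself, and the martingale formed by these derivatives. Truncating a heavy-tailed variable before taking exponential moments is classical, and \cite{DK22} also does so, following \cite{BMP20}. Multiplying conditional exponential moments is the usual route to composition theorems \cite{DRV10}.

The step that shortens the proof is Lemma~\ref{lem:path}, a continuous form of the hybrid argument behind group privacy. For $\delta=0$, it is the familiar fact that a gradient bound on the log-density implies privacy; see \cite{KHP15}. Its positive part plays the same role as in the description of $(\epsilon,\delta)$ privacy by a divergence \cite{BO13}. Dong, Su and Zhang \cite{DSZ21} also study additive noise through the derivative of its log-density. They use it to approximate the privacy loss as the dimension grows, whereas Lemma~\ref{lem:path} is a non-asymptotic inequality without a remainder term.

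\section{The abstract theorem}\label{sec:abstract}

All of our results follow from one statement about the following mechanisms.

\begin{definition}
A function $f\colon(-1,1)\to(0,\infty)$ is \emph{admissible} if it is even, continuously differentiable, and tends to $\infty$ at $\pm1$. Let $\mu_f$ be the probability density on $(-1,1)$ given by
\[
\mu_f(\eta)=e^{-f(\eta)}/Z_f,\qquad Z_f=\int_{-1}^1e^{-f(\eta)}\,d\eta .
\]
For $R>0$, the mechanism $M_{f,R}$ answers the $i$th query with $a_i=q_i(\vx)+R\eta_i$, where $\eta_1,\dots,\eta_k$ are drawn independently from $\mu_f$.
\end{definition}

The error of $M_{f,R}$ is always below $R$, so only privacy needs proof. Given $\delta\in(0,1/2]$, we write throughout
\[
L:=\log(e/\delta),\qquad\text{and note that}\qquad 1\le L\le3\log(1/\delta).
\]
We measure $f$ by two numbers $K,B>0$, which must satisfy the following conditions.
\begin{enumerate}
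\item Bounded moment: $\displaystyle \E_{\eta\sim\mu_f}\big[f'(\eta)^2e^{f(\eta)/2}\big]=\frac1{Z_f}\int_{-1}^1f'(\eta)^2e^{-f(\eta)/2}\,d\eta\le K$.
\item Bounded growth: $|f'(\eta)|\le Bf(\eta)$ at every $\eta$ with $f(\eta)\le2L$.
\end{enumerate}

\begin{theorem}\label{thm:abstract}
Let $k\ge1$, $\Delta>0$, $\epsilon\in(0,1]$ and $\delta\in(0,1/2]$. Let $f$ be admissible and satisfy conditions 1 and 2. If
\[
R\ge\frac{\Delta}{\epsilon}\Big(2\sqrt{KkL}+4BL\Big),
\]
then $M_{f,R}$ is $(\epsilon,\delta)$ differentially private for $k$ adaptive $\Delta$-sensitive queries.
\end{theorem}

One consequence is the general theorem of Dagan and Kur \cite[Theorem 2.2]{DK22}, without their hypothesis $|f''|=O(f^2)$. It is not needed for Theorems~\ref{thm:main} and~\ref{thm:sharp}.

\begin{corollary}\label{cor:general}
Let $I\colon[0,\infty)\to[0,\infty)$ be increasing, with $I(t)/t$ decreasing and $I(t)\ge c\sqrt t$ for $t\ge C$, where $c,C>0$. Let $f$ be admissible with $I(|f'|)\le f$. There is a constant $C_f$, depending only on $f$, with the following property. If $t^*>0$ satisfies $2(t^*)^2=kI(t^*)$, $\epsilon\in(0,1]$ and $e^{-I(t^*)/C_f}\le\delta\le1/2$, then $M_{f,R}$ with $R=C_fR_0$ is $(\epsilon,\delta)$ differentially private for $k$ adaptive $\Delta$-sensitive queries.
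\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Datasets and queries.}
Datasets are elements of $\calX^n$, for an arbitrary domain $\calX$ and any $n$. \emph{Neighbors} are datasets that disagree in a single entry. A query $q\colon\calX^n\to\R$ is \emph{$\Delta$-sensitive} if $|q(\vx)-q(\vx')|\le\Delta$ for all neighbors $\vx,\vx'$.

\paragraph{Differential privacy.}
An analyst chooses each query $q_i$ as a measurable function of $a_1,\dots,a_{i-1}$. A mechanism is \emph{$(\epsilon,\delta)$ differentially private} if, for every analyst, all neighbors $\vx,\vx'$ and every measurable $U\subseteq\R^k$,
\[
\Pr[(a_1,\dots,a_k)\in U\mid\vx']\le e^\epsilon\Pr[(a_1,\dots,a_k)\in U\mid\vx]+\delta .
\]
Randomized analysts are covered by conditioning on their coins.

\paragraph{Notation.}
We write $y_+=\max(y,0)$. Given noise variables $\eta_1,\dots,\eta_k$, we call $u_1,\dots,u_k$ \emph{predictable weights} if each $u_i$ lies in $[-1,1]$ and is a measurable function of $\eta_1,\dots,\eta_{i-1}$.

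\section{Proof Sketch}

Take $\Delta=1$. Comparing two neighbors directly leads to the privacy loss $\sum_i\big(f(\eta_i+u_i/R)-f(\eta_i)\big)$. This quantity is hard to handle, because it is nonlinear in the shifts and can be infinite. Instead, we slide the true answers from one dataset to the other over a unit of time. At every moment, the logarithmic derivative of the density of the answers is exactly
\[
S=\frac1R\sum_{i=1}^ku_if'(\eta_i).
\]
Growth at a rate of at most $\epsilon$ is paid for by the factor $e^\epsilon$. The excess $\E(S-\epsilon)_+$ is paid for by $\delta$.

To bound the excess, we split a suitable multiple of $f'$ into two parts. The part that is at most $f/2$ in absolute value has an exponential moment, because the density decays like $e^{-f}$. The other part lives where $f>2L$, so its first moment is already small enough. Condition 1 controls both.

\section{Privacy of bounded noise: Proof of Theorem~\ref{thm:abstract}}\label{sec:proof}

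Dividing the queries, the answers and $R$ by $\Delta$, we may assume that $\Delta=1$. In this section $f$ is admissible, and $\eta,\eta_1,\dots,\eta_k$ are independent samples from $\mu_f$. We begin with the reduction to first derivatives.

\begin{lemma}\label{lem:path}
Suppose that for all predictable weights $u_1,\dots,u_k$,
\begin{equation}\label{eq:excess}
\E\Big(\frac1R\sum_{i=1}^ku_if'(\eta_i)-\epsilon\Big)_+\le e^{-\epsilon}\delta .
\end{equation}
Then $M_{f,R}$ is $(\epsilon,\delta)$ differentially private for $k$ adaptive $1$-sensitive queries.
\end{lemma}

\begin{proof}
Extend $\mu_f$ and $f'$ by zero outside $(-1,1)$. Then $\mu_f$ is continuous on $\R$. Away from $\pm1$ it is continuously differentiable, with $\mu_f'=-f'\mu_f$.

Fix an analyst and neighbors $\vx,\vx'$, and put $u_i=q_i(\vx')-q_i(\vx)$. For $t\in[0,1]$, consider the interaction in which the $i$th answer is $a_i=q_i(\vx)+tu_i+R\eta_i$. At $t=0$ and $t=1$ this is $M_{f,R}$ run on $\vx$ and on $\vx'$, respectively. The vector of answers $a\in\R^k$ has density
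\[
p_t(a)=\prod_{i=1}^k\frac1R\,\mu_f\big(z_i(t,a)\big),\qquad z_i(t,a)=\frac{a_i-q_i(\vx)-tu_i}{R},
\]
where $q_i$ and $u_i$ are determined by $a_1,\dots,a_{i-1}$.

Fix $a$. This fixes the queries, so each $z_i$ is an affine function of $t$ with slope $-u_i/R$. Hence $p_t(a)$ is continuous in $t$, and apart from finitely many $t$ it has the continuous derivative
\[
\frac{d}{dt}\,p_t(a)=p_t(a)S_t(a),\qquad S_t(a)=\frac1R\sum_{i=1}^ku_if'\big(z_i(t,a)\big).
\]
The derivative of $e^{-\epsilon t}p_t(a)$ is therefore $e^{-\epsilon t}p_t(a)(S_t(a)-\epsilon)$, which is at most $p_t(a)(S_t(a)-\epsilon)_+$. It follows that
\[
e^{-\epsilon}p_1(a)-p_0(a)\le\int_0^1p_t(a)\big(S_t(a)-\epsilon\big)_+\,dt .
\]
Integrate over $a\in U$, and enlarge $U$ to $\R^k$ on the right. By Tonelli's theorem,
\[
e^{-\epsilon}\Pr[a\in U\mid\vx']-\Pr[a\in U\mid\vx]\le\int_0^1\E_{a\sim p_t}\big(S_t(a)-\epsilon\big)_+\,dt .
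\]
In the interaction with parameter $t$ we have $z_i(t,a)=\eta_i$, and the $u_i$ are predictable weights. So \eqref{eq:excess} bounds the right-hand side by $e^{-\epsilon}\delta$. Multiplying by $e^\epsilon$ finishes the proof.
\end{proof}

The second lemma bounds the expected excess.

\begin{lemma}\label{lem:moment}
Assume conditions 1 and 2, and let $\theta>0$ satisfy $\theta^2K\le L/k$ and $\theta B\le1/2$. Then for all predictable weights $u_1,\dots,u_k$,
\[
\E\Big(\theta\sum_{i=1}^ku_if'(\eta_i)-2L\Big)_+\le 2Le^{-L}.
\]
\end{lemma}

\begin{proof}
Write $\theta f'=Y+W$, where the function $Y$ equals $\theta f'$ at the points where $\theta|f'|\le f/2$, and equals $0$ elsewhere. Since $(y+z)_+\le e^y+|z|$, the expectation in question is at most
\begin{equation}\label{eq:split}
e^{-2L}\,\E\exp\Big(\sum_{i=1}^ku_iY(\eta_i)\Big)+k\,\E|W(\eta)| .
\end{equation}

For the first term, note that $Y$ is odd and $\mu_f$ is even. We use $\cosh y\le1+y^2e^{|y|}$ and condition 1. For any fixed $u\in[-1,1]$,
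\[
\E e^{uY(\eta)}=\E\cosh\big(uY(\eta)\big)\le1+\theta^2\,\E\big[f'(\eta)^2e^{f(\eta)/2}\big]\le 1+\theta^2K\le e^{L/k}.
\]
Integrating out $\eta_k,\eta_{k-1},\dots,\eta_1$ in turn shows that the first term of \eqref{eq:split} is at most $e^{-2L}e^L=e^{-L}$.

For the second term, consider a point where $W\ne0$. There $|f'|>f/(2\theta)\ge Bf$, so $f>2L$ by condition 2. Thus $|W|=\theta|f'|>f/2>L\ge1$ and $e^{f/2-L}>1$. Consequently, at every point,
\[
|W|\le\theta^2(f')^2e^{f/2-L}.
\]
By condition 1, the second term of \eqref{eq:split} is at most $k\theta^2Ke^{-L}\le Le^{-L}$. The two terms add up to at most $(1+L)e^{-L}\le2Le^{-L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Let $\theta=2L/(\epsilon R)$. From $\epsilon R\ge2\sqrt{KkL}$ we get $\theta^2K\le L/k$, and from $\epsilon R\ge4BL$ we get $\theta B\le1/2$. Multiplying the conclusion of Lemma~\ref{lem:moment} by $\epsilon/(2L)$ gives
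\[
\E\Big(\frac1R\sum_{i=1}^ku_if'(\eta_i)-\epsilon\Big)_+\le\epsilon e^{-L}=\epsilon\delta/e\le e^{-\epsilon}\delta .
\]
Now apply Lemma~\ref{lem:path}.
\end{proof}

\section{Applying the abstract theorem}

To obtain error $O(R_0)$ from Theorem~\ref{thm:abstract}, it suffices to check that $K=O(1)$ and $BL=O(\sqrt{kL})$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Take the admissible function used by Dagan and Kur, $f(\eta)=\exp(\exp(1/(1-\eta^2)))$. Let $w(s)=\log s\,(\log\log s)^2$, which is increasing for $s\ge e$. By the chain rule,
\[
|f'(\eta)|=2|\eta|\,f(\eta)\,w(f(\eta))\le2f(\eta)\,w(f(\eta)).
\]
Hence $(f')^2e^{-f/2}$ is bounded, and condition 1 holds with an absolute constant $K$.

The assumption on $\delta$ gives $L\le3k/w(k)^2$. If $k\ge16$, then $w(k)\ge e$, so $2L\le k$. Condition 2 then holds with $B=2w(k)$, and $BL\le2\sqrt{3kL}$. If $2\le k<16$, then $L$ is at most an absolute constant, so we can take $B=O(1)$, and again $BL=O(\sqrt{kL})$. In both cases Theorem~\ref{thm:abstract} applies with $R=O(\Delta\sqrt{kL}/\epsilon)=O(R_0)$. \qed

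\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $m=\lceil\log_2(2L)\rceil$, and take the admissible function
\[
f(\eta)=h(\eta)+G(4\eta^2),\qquad h(\eta)=\frac1{1-\eta^2},\qquad G(y)=1+y+\dots+y^m .
\]
We have $|h'|\le2h^2$. Comparing coefficients shows that $G'\le G^2$ and $G'\le mG$ on $[0,\infty)$.

In particular, $|f'|\le2h^2+8G^2\le8f^2$, where $G$ is evaluated at $4\eta^2$. Also $f\le3$ on $[-1/4,1/4]$, so $Z_f\ge e^{-3}/2$. Therefore condition 1 holds with a constant $K$ that does not depend on $m$.

If $f(\eta)\le2L$, then $(4\eta^2)^m\le2^m$, so $\eta^2\le1/2$ and $h(\eta)\le2$. At such a point, $|f'|\le4h+8mG\le8mf$. Thus condition 2 holds with $B=8m=O(\log(2L))$, and Theorem~\ref{thm:abstract} gives the stated bound.

Finally, suppose that $k\ge2$ and $\delta\ge e^{-k/\log^2k}$. Then $L\le3k/\log^2k\le7k$, so $\log(2L)\le5\log k$ and $L\log(2L)\le5\sqrt{3kL}$. \qed

\subsection{Proof of Corollary~\ref{cor:general}}

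The assumptions give $|f'|\le C+(f/c)^2$. So $(f')^2e^{-f/2}$ is bounded, and condition 1 holds with a finite $K$ that depends only on $f$.

Take $C_f\ge7$, so that $2L\le6\log(1/\delta)<I(t^*)$. Suppose that $f(\eta)\le2L$, and put $s=|f'(\eta)|$. Then $I(s)<I(t^*)$, so $s<t^*$. Since $I(t)/t$ is decreasing,
\[
s\le\frac{t^*}{I(t^*)}\,I(s)\le\frac{t^*}{I(t^*)}\,f(\eta).
\]
Thus condition 2 holds with $B=t^*/I(t^*)$. Moreover, $B^2=k/(2I(t^*))\le k/(4L)$, so $4BL\le2\sqrt{kL}$. Theorem~\ref{thm:abstract} now applies to $R=C_fR_0$, provided that we also take $C_f\ge2\sqrt3\,(\sqrt K+1)$. \qed

\end{document}
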